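\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\title{A short proof that Pfaffian varieties of higher codimension are area-minimizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The real skew-symmetric $n\times n$ matrices of rank at most $2r$ form a cone, called a Pfaffian variety. In 2023, Cui, Jiao and Xu [arXiv:2305.06517] showed by two rounds of directed slicing that this cone is area-minimizing whenever $n-2r\geq3$. We give a short proof of the full theorem. It rests on one Jacobian estimate for the retraction $A\oplus B\mapsto (A+|B|^2A^{-1})\oplus0$.
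\end{abstract}

\tableofcontents

\section{Introduction}

Area-minimizing cones are the first-order models for singularities of solutions to Plateau's problem. An oriented cone is \emph{area-minimizing} if its part in the unit ball has least mass among the integral currents with the same boundary. It is \emph{regular} if it is smooth away from its vertex.

\head{1.1 Earlier work on regular and non-regular cones.}
The Simons cone \cite{BDG69} is the best-known regular example. Lawlor \cite{La91} obtained many more from area-nonincreasing retractions and from the calibrations dual to them, which vanish outside a wedge around the cone. Hirohashi, Kanno and Tasaki \cite{HKT00} and Ohno and Sakai \cite{OS15} wrote down equivariant retractions onto cones over single orbits of isotropy representations.

Among non-regular cones, complex algebraic cones are calibrated \cite{HL82}, but real algebraic cones need separate arguments. Kerckhove and Lawlor \cite{KL99} used Lawlor's directed slicing \cite{La98} to treat the real $p\times q$ matrices of rank at most $r$ when $p+q-2r\geq4$. Cui, Jiao and Zhu \cite{CJZ26} recently settled the case $p+q-2r=3$, modulo $2$, by Liu's moderation criterion \cite{Li26}.

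Our subject is the \emph{Pfaffian variety}
$$
\CC(n,2r)=\{X\in Skew(n,\R):\rank X\leq 2r\},\qquad n-2r\geq2 .
$$
It is a hypersurface exactly when $n-2r=2$. We leave aside the single point $\CC(n,0)$. The cones $\CC(n,2)$ are regular, and they are area-minimizing for $n\geq5$ (see \cite{Ka02}). The general case is due to Cui, Jiao and Xu \cite{CJX23}, who adapted the method of \cite{KL99}. Theirs is the only earlier proof for general $r$ that we know of.

\head{1.2 The main result.}
We give a new proof of their theorem.

\head{Main Theorem.} {\it Let $r\geq1$ and $n-2r\geq3$. Then $\CC(n,2r)$ is an orientable area-minimizing cone, stratified by rank.}

\medskip
Here is the idea. A matrix close to the regular part of the cone splits as $A\oplus B$, where $A$ carries the $2r$ largest singular values. We retract it to $(A+|B|^2A^{-1})\oplus0$. The differential of this map is block diagonal, and its Jacobian is at most
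$$
\prod_{i=1}^r(1+a_i)^3(1-a_i)^{n-2r}
$$
for certain numbers $a_i\in[0,1)$. This is at most $1$ when $n-2r\geq3$. The pullback of a cut-off volume form is then a smooth closed form of comass at most $1$ on the whole space, and Stokes' theorem finishes the proof.

\head{Remark 1.1.}
Several ideas are borrowed. The use of a retraction, and of a closed form supported in a wedge, is Lawlor's \cite{La91}. Our wedge is, up to a null set, the union of the primary slicing sets of \cite{CJX23}, which are modelled on those of \cite{KL99}. We differentiate along orbits as in \cite{HKT00,OS15}. Our map changes singular values by the rule $x\mapsto x-t^2/x$, which statisticians know as the nonnegative garrote \cite{Br95}. What we contribute is the use of this rule here and the resulting estimate, together with a cut-off on the target that disposes of all the singular strata at once.

\head{1.3 Comparison with the slicing proof.}
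The proof in \cite{CJX23} shows that the slicing sets are disjoint (Proposition 4.2 there), computes a weighting function and the second fundamental form (Propositions 4.3 and 4.5), and applies a sharp determinant inequality (Lemma 4.7). It takes two further weight formulas and a polynomial inequality from \cite{KL99}. It then slices the competitor twice and shows that it meets almost every relevant slicing set (Section 6).

These steps are replaced here by Proposition 3.2 and Stokes' theorem. No result of \cite{CJX23}, \cite{KL99} or \cite{La91,La98} is used. Beyond the definitions, the proof of the Main Theorem takes only two standard facts from geometric measure theory, and they serve only to show that the cone is a current without boundary.

\head{1.4 Organization of the paper.}
Section 2 describes the cone as a current. Section 3 defines the retraction and estimates its Jacobian. Section 4 proves the Main Theorem, for competitors with real coefficients, and adds that the minimizer is unique. Section 5 shows that the hypothesis $n-2r\geq 3$ is necessary.

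\section{Pfaffian varieties}

Fix $r\geq1$ and $m=n-2r\geq2$. Give $V=Skew(n,\R)$ the norm $|X|^2=\frac12\operatorname{tr}XX^T$, so that the entries above the diagonal are orthonormal coordinates. Put
$$
\CC=\CC(n,2r),\qquad \Sigma=\{X\in V:\rank X=2r\},\qquad d=\binom n2-\binom m2 .
$$
The group $O(n)$ acts isometrically on $V$ by conjugation. Each $X\in V$ is conjugate to
$$
\diag(x_1J,\ldots,x_{[n/2]}J),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad x_1\geq x_2\geq\cdots\geq0,
$$
with a zero row and column added if $n$ is odd. The $x_i$ are singular values of $X$, so they are continuous functions on $V$.

We write $\M$ for mass and use the following two facts.
\begin{itemize}
\item[(F1)] A real algebraic set of dimension $k$ has locally finite $\HH^k$ measure \cite[3.4.8]{Fe69}.
\item[(F2)] A locally flat $k$-current whose support is $\HH^k$-null is zero \cite[4.1.20]{Fe69}. This applies in particular to the boundary of a locally rectifiable $(k+1)$-current.
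\end{itemize}

\head{Proposition 2.1.} {\it The set $\Sigma$ is a connected orientable $d$-dimensional submanifold of $V$. Integration over $\Sigma$ defines a dilation-invariant locally rectifiable current $[\CC]$ with support $\CC$ and with $\partial[\CC]=0$.}

\head{Proof.}
If $A$ is invertible of order $2r$, then
$$
\rank\begin{pmatrix}A&Z\\-Z^T&D\end{pmatrix}=2r+\rank(D+Z^TA^{-1}Z).
$$
Every point of $\Sigma$ is conjugate to some $\diag(A_0,0)$ with $A_0$ invertible, and near that point $\Sigma$ is the graph $D=-Z^TA^{-1}Z$. So $\Sigma$ is a submanifold of dimension $d$, and
\begin{equation}\label{tangent}
T_{\diag(A_0,0)}\Sigma=\{D=0\}.
\end{equation}
By the normal form, the closure of $\Sigma$ is $\CC$. The same statements hold for each smaller rank, which gives the stratification of $\CC$. The strata of $\CC\setminus\Sigma$ have dimension at most $\binom n2-\binom{m+2}2=d-(2m+1)$.

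The connected group $GL^+(n,\R)$ acts on $\Sigma$ by $X\mapsto gXg^T$. The action is transitive by the normal form, since reflecting a kernel vector corrects the sign of $\det g$. The stabilizer of $\diag(J,\ldots,J,0)$ is
$$
\left\{\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}: g_1\in Sp(2r,\R),\ g_2\in GL^+(m,\R)\right\},
$$
which is connected. Hence $\Sigma$ is connected and has an orientation invariant under $GL^+(n,\R)$, in particular under dilations.

By (F1), $[\CC]$ is a locally rectifiable current. By Stokes' theorem its boundary is supported in $\CC\setminus\Sigma$. This set is $\HH^{d-1}$-null, so $\partial[\CC]=0$ by (F2). $\Box$

\section{The retraction and its Jacobian}

Define
$$
t(X)=\Big(\sum_{j>r}x_j^2\Big)^{1/2},\qquad W=\{X\in V: t(X)<x_r(X)\}.
$$
The wedge $W$ is open and contains $\Sigma$. For $X\in W$ we have $x_r>t\geq x_{r+1}$, so the $2r$ largest eigenvalues of $X^TX=-X^2$ are separated from the others. The spectral projection $P$ belonging to them therefore depends smoothly on $X$, and it commutes with $X$. With respect to $\R^n=\operatorname{im}P\oplus\ker P$ we have $X=A\oplus B$, where $A$ is invertible and $|B|=t$.

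\head{Definition 3.1.} For $X=A\oplus B\in W$, let
$$
\Pi(X)=(A+|B|^2A^{-1})\oplus0 .
$$

The map $\Pi$ is smooth, because $\Pi(X)=XP+|X-XP|^2(XP+I-P)^{-1}P$. It commutes with conjugation by $O(n)$. Since $J^{-1}=-J$, for $x_1\geq\cdots\geq x_r>|B|$ we have
\begin{equation}\label{diag}
\begin{gathered}
\Pi\big(\diag(x_1J,\ldots,x_rJ,B)\big)=\diag(y_1J,\ldots,y_rJ,0),\\
y_i=x_i-\frac{|B|^2}{x_i}.
\end{gathered}
\end{equation}
Here $y_1\geq\cdots\geq y_r>0$. Thus $\Pi$ maps $W$ to $\Sigma$, and it is the identity on $\Sigma$. Moreover
\begin{equation}\label{edge}
x_r(\Pi(X))=(x_r-t)\Big(1+\frac t{x_r}\Big)\leq2\big(x_r(X)-t(X)\big).
\end{equation}

For a linear map $L$ from a Euclidean space to a $k$-dimensional Euclidean space, put $\Jac L=\sqrt{\det LL^*}$. This is the largest factor by which $L$ multiplies $k$-dimensional volume, and it is multiplicative under orthogonal direct sums. We write $\Jac\Pi(X)$ for the Jacobian of $d\Pi_X:V\to T_{\Pi(X)}\Sigma$.

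\head{Proposition 3.2.} {\it Let $X\in W$, and put $a_i=t^2/x_i^2\in[0,1)$ for $1\leq i\leq r$. Then
$$
\Jac\Pi(X)\leq\prod_{i=1}^r(1+a_i)^3(1-a_i)^m .
$$
In particular, if $m\geq3$, then $\Jac\Pi\leq\prod_i(1-a_i^2)^3\leq1$ on $W$, and $\Jac\Pi<1$ on $W\setminus\Sigma$.}

\head{Proof.}
By equivariance and continuity we may assume that
$$
X=\diag(X_1,\ldots,X_{r+1})=\diag(x_1J,\ldots,x_rJ,B),\qquad x_1>\cdots>x_r>t=|B|.
$$
Write $Y=\Pi(X)=\diag(Y_1,\ldots,Y_{r+1})$, and cut all matrices into blocks of sizes $2,\ldots,2,m$. Let $V_0\subset V$ consist of the block diagonal matrices. For $1\leq i<j\leq r+1$, let $V_{ij}\subset V$ consist of the matrices supported in the blocks $(i,j)$ and $(j,i)$; we identify such a matrix with its $(i,j)$ block. By \eqref{tangent} there are orthogonal decompositions
$$
V=V_0\oplus\bigoplus_{i<j}V_{ij},\qquad T_Y\Sigma=\R^r\oplus\bigoplus_{i<j}V_{ij},
$$
where $\R^r$ stands for the elements of $V_0$ whose last block is zero. By \eqref{diag}, $d\Pi_X$ maps $V_0$ to $\R^r$.

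For $\Omega\in V_{ij}$, differentiating $\Pi(e^{-s\Omega}Xe^{s\Omega})=e^{-s\Omega}Ye^{s\Omega}$ at $s=0$ gives $d\Pi_X[X,\Omega]=[Y,\Omega]$. Both brackets lie in $V_{ij}$. If $Z$ is the $(i,j)$ block of $\Omega$, this reads
\begin{equation}\label{orbit}
d\Pi_X(X_iZ-ZX_j)=Y_iZ-ZY_j .
\end{equation}
If a skew-symmetric matrix $Q$ has eigenvalues $\sqrt{-1}\,\beta_l$, then the map $Z\mapsto xJZ-ZQ$ has eigenvalues $\sqrt{-1}(\pm x-\beta_l)$. Its determinant is therefore
\begin{equation}\label{det}
\prod_l(x^2-\beta_l^2).
\end{equation}
In particular $Z\mapsto X_iZ-ZX_j$ is invertible. So \eqref{orbit} shows that $d\Pi_X$ maps $V_{ij}$ to itself, and that its determinant there is a quotient of two products \eqref{det}. Hence $\Jac\Pi(X)$ is a product of factors of three kinds.

\smallskip
(i) \emph{On $V_{ij}$ with $j\leq r$.} Since $y_i^2=x_i^2-2t^2+t^4/x_i^2$, the factor is
$$
\left(\frac{y_i^2-y_j^2}{x_i^2-x_j^2}\right)^2=(1-a_ia_j)^2\leq1 .
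$$

(ii) \emph{On $V_{i,r+1}$.} The eigenvalues $\sqrt{-1}\,\beta_1,\ldots,\sqrt{-1}\,\beta_m$ of $B$ satisfy $|\beta_l|\leq t$. Since $y_i=x_i(1-a_i)$, the factor is
$$
\prod_{l=1}^m\frac{y_i^2}{x_i^2-\beta_l^2}\leq\left(\frac{y_i^2}{x_i^2-t^2}\right)^m=(1-a_i)^m .
$$

(iii) \emph{On $V_0$.} Near $X$ the map is $(x_1,\ldots,x_r,B)\mapsto(y_1,\ldots,y_r)$ as in \eqref{diag}, and
$$
|\nabla y_i|^2=\Big(1+\frac{t^2}{x_i^2}\Big)^2+\Big|\frac{2B}{x_i}\Big|^2=1+6a_i+a_i^2\leq(1+a_i)^6 .
$$
By Hadamard's inequality the factor is at most $\prod_i|\nabla y_i|\leq\prod_i(1+a_i)^3$.

\smallskip
Multiplying these bounds gives the estimate. The last assertion follows because $t>0$ on $W\setminus\Sigma$. $\Box$

\head{Remark 3.3.}
The secondary slicing sets of \cite{KL99,CJX23} correspond to the rule $y_i=\sqrt{x_i^2-t^2}$, which for $\CC(5,2)$ also appears in \cite{OS15}. For that rule the rough bound in (ii) is only $1$, while the factor in (iii) exceeds $1$, so a finer determinant inequality is needed. The rule $y_i=x_i-t^2/x_i$ contracts enough for the rough bound to cover every $m\geq3$.

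\section{Proof of the Main Theorem}

Orientability and the stratification were established in Section 2. Let $T$ be the restriction of $[\CC]$ to a ball $U$ centred at the origin. We prove the minimizing property in the following form, which includes all integral competitors.

\head{Main Theorem.} {\it Let $n-2r\geq3$. If $S$ is a compactly supported $d$-current in $V$ with $\partial S=\partial T$, then $\M(T)\leq\M(S)$.}

\head{Proof.}
Let $\omega$ be the volume form of $\Sigma$, and let $\chi:\Sigma\to[0,1]$ be smooth with compact support. Define a $d$-form on $V$ by
$$
\varphi=\Pi^*(\chi\omega)\ \text{ on }W,\qquad\varphi=0\ \text{ on }V\setminus W.
$$
By compactness there is $\delta>0$ such that $x_r\geq2\delta$ on the support of $\chi$. By \eqref{edge}, $\varphi$ vanishes outside $\{x_r-t\geq\delta\}$. This set is closed in $V$ and contained in $W$, so $\varphi$ is smooth on all of $V$.

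The form $\chi\omega$ has top degree on $\Sigma$, so it is closed. Hence $\varphi$ is closed, and $\varphi=d\psi$ for a smooth form $\psi$ on $V$. By Proposition 3.2, $\varphi$ has comass at most $1$. Since $\Pi$ is the identity on $\Sigma$,
\begin{equation}\label{stokes}
\int_{\Sigma\cap U}\chi\,d\HH^d=T(\varphi)=\partial T(\psi)=\partial S(\psi)=S(\varphi)\leq\M(S).
\end{equation}
Let $\chi$ increase to $1$. The left side tends to $\HH^d(\Sigma\cap U)=\M(T)$. $\Box$

\medskip
The strict inequality in Proposition 3.2 gives a little more.

\head{Corollary 4.1.} {\it In the Main Theorem, $\M(S)=\M(T)$ only if $S=T$.}

\head{Proof.}
Let $h=\Jac\Pi$ on $W$ and $h=0$ elsewhere. Then $h\leq1$, and $h<1$ off $\Sigma$. Suppose $\M(S)=\M(T)$. The comass of each $\varphi$ is at most $h$ pointwise, so \eqref{stokes} gives $\M(S)\leq\int h\,d\|S\|$. Hence $\|S\|(V\setminus\Sigma)=0$. Thus $S-T$ is a compactly supported normal cycle whose mass is carried by $\Sigma$.

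The constancy theorem \cite[4.1.31]{Fe69} says that, in an open set, a locally normal $d$-cycle supported in a relatively closed, connected, oriented $d$-submanifold is a constant multiple of that submanifold. Applied in $V\setminus\CC(n,2r-2)$, it gives $S-T=c[\CC]$. Since $\Sigma$ is unbounded, $c=0$. $\Box$

\section{Pfaffian hypersurfaces}

For $n-2r=2$, Section 7 of \cite{CJX23} shows that certain set-theoretic tangent cones of $\CC$ are not area-minimizing. For completeness we record that $\CC$ itself is not. This is a routine consequence of regularity theory, and the determinantal analogue is in \cite[Theorem 8.3]{KL99}.

\head{Proposition 5.1.} {\it For $r\geq1$, the hypersurface $\CC(2r+2,2r)$ is not area-minimizing.}

\head{Proof.}
By \cite{Fe70}, the support of an area-minimizing locally rectifiable $d$-cycle in $\R^{d+1}$ is a smooth embedded hypersurface outside a set of Hausdorff dimension at most $d-7$. That set is empty if $d<7$.

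Let $X$ have rank $2r-2$. For each $E\in V$ of rank $2$, the line $X+\R E$ lies in $\CC$. These $E$ span $V$, so $\CC$ is not a smooth hypersurface near $X$. By Section 2 with $m=2$, such points $X$ form a nonempty manifold of dimension $d-5$. Hence $[\CC]$ is not area-minimizing. $\Box$

\end{document}
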